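\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathbb E}}
\newcommand\G{{\mathcal G}}
\newcommand\Hd{{\mathcal H}^1}
\newcommand\ind{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The nodal length of $3$-dimensional random waves]
{An elementary proof of the central limit theorem for the nodal length of $3$-dimensional random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalmao, Estrade and Le\'on proved that, under a square integrability condition on the covariance, the nodal length of a complex Gaussian wave in a large cube of $\R^3$ is asymptotically normal, with a variance of the order of the volume. We give a short proof that involves only the first two moments of the length and makes no use of Wiener chaos. Rice's formula and dominated convergence show that the length is close in $L^2$ to a sum of independent identically distributed variables. The positivity of the limit variance follows from one linear regression. The argument needs neither isotropy nor smooth sample paths.
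\end{abstract}

\maketitle

\noindent
{\bf AMS classification:} 60G60; 60G15, 60F05.\\
{\bf Keywords:} Random waves, nodal length, Rice formula, central limit theorem.

\section{Introduction}

The zeros of a complex wave in space form curves, known as nodal or dislocation lines. For Gaussian waves, Berry and Dennis \cite{BD00} computed the mean length of these curves, and Aza\"is, Le\'on and Wschebor \cite{ALW11} studied its moments by means of Rice formulas. Limit theorems for such quantities are usually obtained from the Wiener chaos expansion, see \cite{KL01} for level curves of planar fields and \cite{NPR19} for planar monochromatic waves. In dimension three, Dalmao, Estrade and Le\'on \cite[Theorem 3]{DEL} considered isotropic waves whose covariance function is square integrable together with its derivatives up to order two. They showed that the variance of the length per unit volume has a finite positive limit and that a central limit theorem (CLT) holds.

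Their proof expands the length in Hermite polynomials, computes the second chaos, bounds the tail of the expansion uniformly in the domain, and applies the fourth moment theorem to each chaos through estimates on contractions. Gass \cite[Theorems 1.5 and 1.7]{Gass} has extended the result to $C^2$ fields in any dimension and codimension, without isotropy. His proof also goes through the chaos expansion, contractions and the fourth moment theorem. For $C^\infty$ fields, Ancona, Gass, Letendre and Stecconi \cite{AGLS} obtain the CLT from the asymptotics of the cumulants of all orders.

Our starting point is the older method of Malevich \cite{Mal69} and Cuzick \cite{Cuz76}, who approximated a process on the line by $m$-dependent processes in order to count its zeros; see \cite{Kra06} for a survey. We show that for nodal lines in $\R^3$ this method reduces to an application of dominated convergence. Take two waves driven by the same white noise. The covariance density of their nodal lengths is $O(|x|^{-2})$ near the origin, which is integrable in $\R^3$, and elsewhere it is bounded by the square of the cross-covariance of the waves and their gradients. Both bounds are locally uniform in the pair of waves. Hence this density depends continuously on the pair, as an element of $L^1(\R^3)$, and the given wave can be replaced by one with a finite range of dependence. The only limit theorem that we use is the CLT for i.i.d.\ variables, and the only other result quoted beyond textbook analysis and probability is the coarea formula.

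For a single smooth field both bounds are known. The first is the argument of Aza\"is and Le\'on \cite{AL20} for the finiteness of the second moment, and the second is the usual Taylor expansion of the two-point function, as in \cite{Be02,Wig10}. What we add is their uniform version for coupled waves, which rests on the Cauchy--Schwarz inequality in Lemma \ref{l:sep}. Our proof of positivity ends with an observation taken from \cite{Gass}: a spectral density cannot be carried by the zero set of a nonzero polynomial.

Section \ref{sec:model} contains the model and the statements. In Section \ref{sec:exp} we prove Rice's formula and compute the mean length. The continuity of the covariance density is established in Section \ref{sec:two}. The main theorem is deduced in Section \ref{sec:clt}, which closes with some examples.

\section{Model and main results}\label{sec:model}

Let $\mu$ be a symmetric probability measure on $\R^3$ with $\int|k|^2\mu(dk)<\infty$. We consider the random wave $\psi=\xi+i\eta$, where $\xi$ and $\eta$ are independent centered stationary Gaussian fields with covariance function
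\[
r(x)=\int_{\R^3}e^{i\langle k,x\rangle}\mu(dk),\qquad x\in\R^3.
\]
This is the model of \cite{DEL}, whose power spectrum is $\Pi(dk)=|k|^2\mu(dk)$. We take $\psi$ continuous and denote by $\psi'$ its mean square gradient. Since $r'(0)=0$, the variables $\psi(x)$ and $\psi'(x)$ are independent. The covariance matrix of $\xi'(x)$ is $\Lambda=-r''(0)$.

Throughout, $Q$ is a bounded $\sigma$-compact subset of $\R^3$, for instance a bounded open or closed set, and $Q_n=[-n,n]^3$. The nodal length of a continuous function $\phi:\R^3\to\C$ is
\[
\ell_\phi(Q)=\Hd\big(Q\cap\phi^{-1}(0)\big),
\]
where $\Hd$ is the one-dimensional Hausdorff measure.\footnote{This is a Borel function of $\phi$. For compact $Q$, the approximations of $\ell_\phi(Q)$ by open covers of mesh $\delta$ are upper semicontinuous in $\phi$. One then takes increasing limits in $\delta$ and in $Q$.} For $v\in\C^3$ we put $J(v)=|\mathrm{Re}\,v\wedge\mathrm{Im}\,v|$. Thus $J(v)\le|v|^2$, and $J(tv)=t^2J(v)$ for real $t$.

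The first statement is the formula for the mean, \cite[Theorem 1]{DEL}.

\begin{theorem}\label{t:mean}
Assume that the eigenvalues $\lambda_1,\lambda_2,\lambda_3$ of $\Lambda$ are positive. Let $D=\diag(\lambda_1,\lambda_2,\lambda_3)$ and let $N_1,N_2$ be independent standard normal vectors in $\R^3$. Then
\[
\E\,\ell_\psi(Q)=\frac{\E J(\psi'(0))}{2\pi}\vol(Q)
=\frac{\sqrt{\lambda_1\lambda_2\lambda_3}}{2\pi}\,\E\big|D^{-1/2}(N_1\wedge N_2)\big|\vol(Q).
\]
\end{theorem}

The main theorem concerns the fluctuations. Set
\[
R(x)=\max\big\{|r(x)|,|r'_i(x)|,|r''_{ij}(x)|:1\le i,j\le3\big\}.
\]

\begin{theorem}\label{t:main}
Assume that $R\in L^2(\R^3)$. Then, as $n\to\infty$,
\begin{enumerate}
\item[(i)] $\Var(\ell_\psi(Q_n))/\vol(Q_n)$ converges to some $V\in(0,\infty)$;
\item[(ii)] $\big(\ell_\psi(Q_n)-\E\,\ell_\psi(Q_n)\big)/\vol(Q_n)^{1/2}$ converges in distribution to $\mathcal N(0,V)$.
\end{enumerate}
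\end{theorem}

\begin{remark}
This contains \cite[Theorem 3]{DEL}, where it is further assumed that $\psi$ is isotropic, that $\mu$ has a density and that $R$ vanishes at infinity. In \cite{DEL} the sample paths are also asserted to be $C^2$. This does not follow from the hypotheses, as the last example in Section \ref{sec:ex} shows, so we do not use it.
\end{remark}

\section{Rice's formula and expected nodal length}\label{sec:exp}

We need Rice's formula with a weight. For smooth paths such formulas are classical, see \cite[Chapter 6]{AW09} and \cite{AAL}. We include a proof because our paths need not be smooth. It uses the familiar device of splitting off one Gaussian coordinate, which turns the nodal set into a level set at an independent random level.

Fix a real centered Gaussian space and an independent copy of it. Let $\G$ be the real vector space of the variables $X=X_1+iX_2$, where $X_1$ belongs to the first space and $X_2$ is its copy. If $Z\in\G$ is nonzero, it has a density $p_Z$ on $\C$. Moreover every $X\in\G$ can be written $X=X^\circ+bZ$, with $b$ real and the family of all the $X^\circ$ independent of $Z$. \emph{Conditioning on $Z=w$} always means replacing each $X$ by $X^\circ+bw$.

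By a \emph{wave} we mean a map $\phi:\R^3\to\G$ that is $C^1$ in mean square. Locally $\E|\phi(x)-\phi(y)|^4\le C|x-y|^4$, so by Kolmogorov's criterion we may take $\phi$ continuous. A measurable version of $\phi'$ is a.s.\ in $L^4_{\rm loc}$ by Fubini's theorem. Integrating by parts against a countable dense family of test functions shows that it is a.s.\ the weak gradient of $\phi$. The paths are therefore in $W^{1,4}_{\rm loc}$.

The coarea formula \cite[Theorem 1.1]{MSZ03} holds in this class. Namely, if $u$ is a continuous complex function of class $W^{1,4}_{\rm loc}$ on an open set containing $Q$, and $\theta\ge0$ is Borel, then
\begin{equation}\label{e:coarea}
\int_\C\theta(z)\,\Hd\big(Q\cap u^{-1}(z)\big)\,dz=\int_Q\theta(u(x))\,J(u'(x))\,dx.
\end{equation}

\begin{lemma}\label{l:rice}
Let $\phi$ be a wave with $\E|\phi(x)|^2>0$ for all $x\in Q$. Let $X$ be a sequence in $\G$ and let $G:\C^\N\to[0,\infty]$ be Borel. Then
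\[
\E\big[G(X)\,\ell_\phi(Q)\big]=\int_Q\E\big[G(X)J(\phi'(x))\,\big|\,\phi(x)=0\big]\,p_{\phi(x)}(0)\,dx.
\]
\end{lemma}

\begin{proof}
Take $x_0\in Q$ and $Z=\phi(x_0)$, and write $X=X^\circ+bZ$ and $\phi=\phi^\circ+aZ$. The function $a$ is $C^1$, and it is positive on an open ball around $x_0$. Countably many such balls cover $Q$, so by additivity we may assume that $Q$ lies in one of them. There $u=-\phi^\circ/a$ satisfies
\[
\phi=a(Z-u),\qquad \phi'=a'(Z-u)-au',
\]
and the nodal set is $u^{-1}(Z)$. Since $Z$ is independent of $(X^\circ,u)$, we can integrate first in $Z$ and apply \eqref{e:coarea}:
\begin{equation}\label{e:rice1}
\E\big[G(X)\,\ell_\phi(Q)\big]=\int_Q\E\big[G(X^\circ+bu(x))\,J(u'(x))\,p_Z(u(x))\big]\,dx.
\end{equation}
To identify the integrand, fix $x$ and omit it from the notation. For bounded continuous $H$ we have
\[
\E\big[H(X,\phi')\,\big|\,\phi=w\big]\,p_\phi(w)
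=\frac1{a^2}\,\E\Big[H\Big(X^\circ+bu+\frac{bw}a,\frac{a'w}a-au'\Big)\,p_Z\Big(u+\frac wa\Big)\Big].
\]
Indeed, both sides are continuous in $w$, and both are densities of the measure $S\mapsto\E[H(X,\phi')\ind_{\phi\in S}]$, the right-hand side by the substitution $Z=u+w/a$. At $w=0$ this is an equality between two finite measures on $\C^\N\times\C^3$, so it extends to all Borel $H\ge0$. The choice $H(X,v)=G(X)J(v)$ gives the integrand of \eqref{e:rice1}, because $J(-au')=a^2J(u')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mean}]
The first equality is Lemma \ref{l:rice} with $G=1$. The second is obtained as in \cite{DEL}: after a rotation, $\psi'(0)$ has the law of $D^{1/2}(N_1+iN_2)$, and $D^{1/2}N_1\wedge D^{1/2}N_2=(\det D)^{1/2}D^{-1/2}(N_1\wedge N_2)$.
\end{proof}

\section{Coupled waves and their two-point function}\label{sec:two}

An \emph{amplitude} is a real even function $g$ on $\R^3$ such that $\int g^2=1$ and
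\[
\|g\|:=\big\|(1+|k|)g\big\|_2+\big\|(1+|k|)g\big\|_4<\infty.
\]
Convergence of amplitudes refers to this norm. Let $W=W_1+iW_2$, where $W_1,W_2$ are independent real white noises on $\R^3$. Let $\hat g$ be the unitary Fourier transform of $g$, which is real and even. Then
\[
\psi_g(x)=\xi_g(x)+i\eta_g(x)=\int_{\R^3}\hat g(x-y)\,dW(y)
\]
is a wave as in Section \ref{sec:model}, with $\mu(dk)=g(k)^2dk$. We write $\ell_g$ for its nodal length.

By Plancherel's identity, the cross-covariance matrix of $(\xi_g,\xi_g')(x+y)$ and $(\xi_h,\xi_h')(y)$ is
\[
M_{gh}(x)=\int_{\R^3}e^{i\langle k,x\rangle}
\begin{pmatrix}1&-ik^\top\\ ik&kk^\top\end{pmatrix}g(k)h(k)\,dk.
\]
We denote by $r_{gh}(x)$ its upper left entry. The matrix $M_{gg}(0)=\diag(1,\int kk^\top g^2)$ is positive definite. We write $|\cdot|$ for the Euclidean norm of a matrix; the matrix under the integral has norm $1+|k|^2$. Hence Cauchy--Schwarz and Plancherel give
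\begin{equation}\label{e:M}
\|M_{gh}\|_\infty\le\|g\|\,\|h\|,\qquad \|M_{gh}\|_2\le(2\pi)^{3/2}\|g\|\,\|h\|.
\end{equation}
These bounds do not use the normalization of $g$ and $h$. By bilinearity, $M_{gh}$ is thus a continuous function of $(g,h)$, both uniformly and in $L^2$.

In the rest of this section an amplitude $s$ is fixed. The next lemma keeps the values of two waves at distinct points away from degeneracy.

\begin{lemma}\label{l:sep}
There is $c>0$ such that, for all amplitudes $g,h$ with $\|g-s\|\le c$,
\[
1-r_{gh}(x)^2\ge c^2\min(1,|x|^2),\qquad x\in\R^3.
\]
\end{lemma}

\begin{proof}
Let $\omega_g(x)=\|g\sin\langle\cdot,x\rangle\|_2$. Since $r_{gh}(x)=\int\cos\langle k,x\rangle\,gh\,dk$, the Cauchy--Schwarz inequality gives $r_{gh}^2\le1-\omega_g^2$. The function $\omega_s(x)^2=\frac12(1-r_{ss}(2x))$ is continuous and positive for $x\ne0$. It tends to $\frac12$ at infinity by the Riemann--Lebesgue lemma, and it equals $\int\langle k,x\rangle^2s^2dk+o(|x|^2)$ at the origin. Hence $\omega_s(x)\ge2c\min(1,|x|)$ for some $c>0$. Finally, $|\omega_g(x)-\omega_s(x)|\le\min(1,|x|)\,\|g-s\|$ by the triangle inequality.
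\end{proof}

\begin{proposition}\label{p:cont}
For all amplitudes $g,h$ close enough to $s$, there is $K_{gh}\in L^1(\R^3)$ such that, for every $Q$, the lengths $\ell_g(Q)$ and $\ell_h(Q)$ are square integrable and
\begin{equation}\label{e:cov}
\Cov\big(\ell_g(Q),\ell_h(Q)\big)=\iint_{Q\times Q}K_{gh}(x-y)\,dx\,dy.
\end{equation}
Moreover, $K_{gh}\to K_{ss}$ in $L^1(\R^3)$ as $g,h\to s$.
\end{proposition}

\begin{proof}
Let $(v_0,v,w_0,w)\in\C\times\C^3\times\C\times\C^3$ have independent real and imaginary parts with law $\mathcal N(0,\Sigma)$. Whenever $(v_0,w_0)$ is nondegenerate, put
\[
F(\Sigma)=\E\big[J(v)J(w)\,\big|\,v_0=w_0=0\big]\,p_{(v_0,w_0)}(0,0).
\]
The function $F$ is continuous on its domain. Indeed, the conditional covariance $\Gamma$ of $(v,w)$ is continuous in $\Sigma$, and the conditioned vector is $\Gamma^{1/2}$ times a standard one. On positive definite matrices $F$ is $C^\infty$, since there
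\[
F(\Sigma)=\iint J(v)J(w)\,p_\Sigma(0,v,0,w)\,dv\,dw,
\]
with $p_\Sigma$ the Gaussian density, and we may differentiate under the integral. We set
\[
\Sigma^t_{gh}(x)=\begin{pmatrix}M_{gg}(0)&tM_{gh}(x)\\ tM_{gh}(x)^\top&M_{hh}(0)\end{pmatrix},
\qquad K_{gh}(x)=F\big(\Sigma^1_{gh}(x)\big)-F\big(\Sigma^0_{gh}\big).
\]
By Lemma \ref{l:sep}, $K_{gh}(x)$ is defined for $x\ne0$.

\medskip
\noindent{\bf Step 1: the formula.}
The length $\ell_h(Q)$ is a Borel function of the values of $\psi_h$ at rational points, so it is an admissible weight in Lemma \ref{l:rice}. Conditioning on $\psi_g(x)=0$ leaves $\psi_g'(x)$ unchanged and replaces $\psi_h$ by the wave $\phi_x=\psi_h-r_{gh}(x-\cdot)\psi_g(x)$. This wave has positive variance outside the point $x$, and a point has no length. Two applications of Lemma \ref{l:rice} therefore give
\begin{align*}
\E\big[\ell_g(Q)\ell_h(Q)\big]
&=\frac1{2\pi}\int_Q\E\big[J(\psi_g'(x))\,\ell_{\phi_x}(Q\setminus\{x\})\big]\,dx\\
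&=\iint_{Q\times Q}F\big(\Sigma^1_{gh}(x-y)\big)\,dy\,dx.
\end{align*}
By Theorem \ref{t:mean}, $\E\,\ell_g(Q)\,\E\,\ell_h(Q)=F(\Sigma^0_{gh})\vol(Q)^2$. Thus square integrability and \eqref{e:cov} follow once $K_{gh}$ is known to be integrable.

\medskip
\noindent{\bf Step 2: the domination.}
We claim that, with $C$ independent of $x\ne0$ and of $g,h$ near $s$,
\begin{equation}\label{e:dom}
|K_{gh}(x)|\le C\big(|M_{gh}(x)|^2+|x|^{-2}\ind_{|x|\le1}\big).
\end{equation}
Fix a closed ball $\mathcal B$ of positive definite matrices centered at $\Sigma^0_{ss}$. There is $\delta>0$ such that $\Sigma^t_{gh}(x)\in\mathcal B$ for all $|t|\le1$, provided that $g,h$ are near $s$ and $|M_{gh}(x)|\le\delta$.

Suppose first that $|M_{gh}(x)|\le\delta$. Changing $(w_0,w)$ into $(-w_0,-w)$ shows that $t\mapsto F(\Sigma^t_{gh}(x))$ is even, so its derivative vanishes at $0$. The second derivatives of $F$ are bounded on $\mathcal B$, and Taylor's formula gives $|K_{gh}(x)|\le C|M_{gh}(x)|^2$.

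Suppose now that $|M_{gh}(x)|>\delta$. We have $J(v)J(w)\le|v|^4+|w|^4$. Conditioning on $v_0=w_0=0$ keeps $v$ and $w$ centered Gaussian and does not increase their variances, so the conditional expectation in $F$ is bounded. By Lemma \ref{l:sep},
\[
|K_{gh}(x)|\le\frac{C}{1-r_{gh}(x)^2}\le\frac{C}{c^2}\big(1+|x|^{-2}\ind_{|x|\le1}\big).
\]
Since $1\le\delta^{-2}|M_{gh}(x)|^2$, this proves \eqref{e:dom}.

\medskip
\noindent{\bf Step 3: the limit.}
By \eqref{e:M}, the right-hand side of \eqref{e:dom} is integrable on $\R^3$, and it converges pointwise and in $L^1$ as $g,h\to s$. Since $F$ is continuous, $K_{gh}(x)\to K_{ss}(x)$ for every $x\ne0$. The dominated convergence theorem, in its form with converging majorants, yields $K_{gh}\to K_{ss}$ in $L^1$.
\end{proof}

\section{Asymptotic variance and central limit theorem}\label{sec:clt}

\subsection{Proof of Theorem \ref{t:main}}

The finite measure $(1+|k|^2)\mu(dk)$ has Fourier transform $r-\Delta r\in L^2$. Hence $\mu$ has an even density $f$ with
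\begin{equation}\label{e:f}
(1+|k|^2)f\in L^1(\R^3)\cap L^2(\R^3).
\end{equation}
This says that $s=\sqrt f$ is an amplitude, and we may assume that $\psi=\psi_s$. We shall use that, for $K\in L^1(\R^3)$,
\begin{equation}\label{e:avg}
\begin{gathered}
\iint_{Q\times Q}|K(x-y)|\,dx\,dy\le\|K\|_1\vol(Q),\\
\frac1{\vol(Q_n)}\iint_{Q_n\times Q_n}K(x-y)\,dx\,dy\longrightarrow\int_{\R^3}K.
\end{gathered}
\end{equation}
The limit follows by dominated convergence from $\vol(Q_n\cap(Q_n-x))/\vol(Q_n)\to1$.

\medskip
\noindent{\em (i)} By \eqref{e:cov} and \eqref{e:avg}, the limit $V=\int K_{ss}$ exists and is finite. To see that it is positive, we correlate the length with $S_n=\int_{Q_n}\xi_h(y)^2dy$, for an amplitude $h$ to be chosen. We have
\[
\Var(S_n)=2\iint_{Q_n\times Q_n}r_{hh}(x-y)^2\,dx\,dy\le2\|r_{hh}\|_2^2\vol(Q_n).
\]
By the Cauchy--Schwarz inequality, it suffices to find $h$ for which the ratio $\Cov(\ell_s(Q_n),S_n)/\vol(Q_n)$ has a nonzero limit.

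Lemma \ref{l:rice} gives
\[
\Cov\big(\ell_s(Q_n),S_n\big)=\frac1{2\pi}\iint_{Q_n\times Q_n}
\E\big[J(\psi'(x))\,(\xi_h(y)^2-1)\,\big|\,\psi(x)=0\big]\,dx\,dy.
\]
With $a=r_{sh}(x-y)$ and $b=r'_{sh}(x-y)$, we have the regression
\[
\xi_h(y)=a\,\xi(x)+\langle b,\Lambda^{-1}\xi'(x)\rangle+\zeta,
\]
where $\zeta$ is centered, independent of $(\psi(x),\psi'(x))$, and has variance $1-a^2-\langle b,\Lambda^{-1}b\rangle$. The integrand is therefore $B(b)-\gamma a^2$, where $\gamma=\E J(\psi'(0))>0$ and $B$ is the quadratic form
\[
B(b)=\E\Big[J(\psi'(0))\big(\langle b,\Lambda^{-1}\xi'(0)\rangle^2-\langle b,\Lambda^{-1}b\rangle\big)\Big].
\]
Neither $B$ nor $\gamma$ depends on $h$. By \eqref{e:M}, \eqref{e:avg} and Plancherel's identity,
\[
\frac{\Cov(\ell_s(Q_n),S_n)}{\vol(Q_n)}\longrightarrow
\frac1{2\pi}\int_{\R^3}\big(B(r'_{sh})-\gamma r_{sh}^2\big)\,dx
=(2\pi)^2\int_{\R^3}\big(B(k)-\gamma\big)\,s^2h^2\,dk.
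\]
The polynomial $B-\gamma$ does not vanish at the origin, so its zero set is Lebesgue null. Hence one of the two symmetric sets $\{B>\gamma\}$ and $\{B<\gamma\}$, call it $E$, satisfies $\int_Es^2>0$. For $h=s\ind_E/\|s\ind_E\|_2$ the limit is nonzero, and so $V>0$.

\medskip
\noindent{\em (ii)} We write $\bar\ell=\ell-\E\ell$ and $X_n=\bar\ell_s(Q_n)/\vol(Q_n)^{1/2}$. Fix $\eps>0$.

\medskip
\noindent{\bf Step 1: finite range.}
There are amplitudes $h$ arbitrarily close to $s$ such that $\hat h$ has compact support. To get one, approximate $s$ by a real even Schwartz function, multiply its Fourier transform by a wide smooth even cutoff, and normalize. The cutoff causes an error that is small in the Schwartz topology, hence in $\|\cdot\|$. By Proposition \ref{p:cont} and \eqref{e:avg}, we can thus fix $h$, with $\hat h$ supported in some cube $Q_m$, such that for every $Q$
\begin{equation}\label{e:app1}
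\Var\big(\ell_s(Q)-\ell_h(Q)\big)\le\|K_{ss}-2K_{sh}+K_{hh}\|_1\vol(Q)\le\eps^2\vol(Q).
\end{equation}

\medskip
\noindent{\bf Step 2: independent blocks.}
For $T>m$, tile $\R^3$ by the cubes $2Tj+Q_T$, $j\in\Z^3$, and call $2Tj+Q_{T-m}$ the core of the tile. Let $U_n$ be the union of the cores of the tiles contained in $Q_n$. Then $\vol(U_n)/\vol(Q_n)\to(1-m/T)^3$. So we can fix $T$ such that, for large $n$,
\begin{equation}\label{e:app2}
\Var\big(\ell_s(Q_n\setminus U_n)\big)\le\|K_{ss}\|_1\vol(Q_n\setminus U_n)\le\eps^2\vol(Q_n).
\end{equation}
Put $Y_n=\bar\ell_h(U_n)/\vol(Q_n)^{1/2}$. By \eqref{e:app2}, and \eqref{e:app1} with $Q=U_n$, we have $\|X_n-Y_n\|_2\le2\eps$ for large $n$.

On the core of a tile, $\psi_h$ depends only on the white noise in that tile. Hence $\bar\ell_h(U_n)$ is a sum of i.i.d.\ centered square integrable variables, whose law does not depend on $n$ and whose number is equivalent to $\vol(Q_n)/(2T)^3$. By the classical CLT, $Y_n$ converges in distribution to $\sigma N$, where $N$ is standard normal and $\sigma=\lim\|Y_n\|_2$. Since $\|X_n\|_2\to\sqrt V$, we have $|\sigma-\sqrt V|\le2\eps$. The inequality $|e^{itx}-e^{ity}|\le|t||x-y|$ now gives
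\[
\limsup_{n\to\infty}\big|\E e^{itX_n}-\E e^{it\sqrt VN}\big|\le4|t|\eps,\qquad t\in\R.
\]
As $\eps$ is arbitrary, Theorem \ref{t:main} is proved. \qed

\subsection{Examples}\label{sec:ex}

By \eqref{e:M}, condition \eqref{e:f} is also sufficient for $R\in L^2(\R^3)$. The hypothesis can therefore be checked without computing the covariance function. The first three examples are those of \cite{DEL}.

\medskip
\noindent{\bf Bargmann--Fock model and Black-Body radiation.} The density $f$ is proportional to $e^{-|k|^2/2}$ and to $|k|/(e^{|k|}-1)$ respectively. Both functions are bounded and decay at least exponentially, so \eqref{e:f} holds.

\medskip
\noindent{\bf Gamma type.} Here $f$ is proportional to $|k|^{p-2}e^{-\beta|k|}$ with $\beta>0$, and \eqref{e:f} holds for every real $p>1/2$.

\medskip
\noindent{\bf A wave that is not $C^2$.} If $f$ is proportional to $(1+|k|^2)^{-3}$, then \eqref{e:f} holds, and so do all the hypotheses of \cite[Theorem 3]{DEL}. However $\int|k|^4f=\infty$, so the sample paths are not a.s.\ of class $C^2$.

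\medskip
The monochromatic and power law models have $R\notin L^2(\R^3)$. They are the subject of separate propositions in \cite{DEL} and are not treated here.

\end{document}
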